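# The slice theorem for flat connections via parallel transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the slice theorem of Ho, Wilkin and Wu for flat connections with complex reductive structure group. Parallel transport reduces its global part to a question about one fibre, which is answered by the convexity of a sum of exponentials. The theorem as printed, for all simple connections, is false. We prove its conclusion for all good connections and under the hypothesis that the original argument actually uses. We also give a necessary and sufficient condition for the conclusion, and determine the connected groups for which the printed statement is true.

## 1. Introduction

### The statement

We use the setting of [HWW, §2]. Let $M$ be a closed connected Riemannian $n$-manifold, $G$ a complex reductive group with centre $Z$, and $P\to M$ a principal $G$-bundle. Write $\mathfrak g=\mathfrak z\oplus\mathfrak g'$, where $\mathfrak z$ is the centre and $\mathfrak g'=[\mathfrak g,\mathfrak g]$. As in [HWW], $G$ acts trivially on $\mathfrak z$; this is automatic if $G$ is connected.

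Fix $k>n/2$ and a Hermitian metric on $\operatorname{ad}P$. Let $\mathcal A^{\rm flat}\subset\mathcal A$ be the spaces of flat connections and of all connections of Sobolev class $L^2_k$. Let $\mathcal G$ be the group of $L^2_{k+1}$ gauge transformations, and put $\overline{\mathcal G}=\mathcal G/Z$.

Fix $D\in\mathcal A^{\rm flat}$, a point $x\in M$ and a trivialisation of $P_x$. Let $H\subset G$ be the holonomy group of $D$ at $x$. The connection $D$ is:

- *simple* if the only parallel sections of $\operatorname{ad}P$ are the constants in $\mathfrak z$;
- *reductive* if $H$ lies in a Levi subgroup of every parabolic subgroup containing it;
- *good* if it is reductive and its stabiliser in $\mathcal G$ is $Z$.

Good connections are simple. Define the slice and the slice map by
$$\mathcal S=\{\alpha : D+\alpha\in\mathcal A^{\rm flat},\ D^\dagger\alpha=0\},\qquad \Phi([g],\alpha)=g\cdot(D+\alpha).$$
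The slice theorem [HWW, Theorem 2.2] asserts the following for every simple $D$.

> **(Slice)** There is a neighbourhood $V$ of $0$ in $\mathcal S$ such that $\Phi\colon\overline{\mathcal G}\times V\to\mathcal A^{\rm flat}$ is a homeomorphism onto its image.

This cannot be proved as printed. Injectivity forces the stabiliser of $D$ to be $Z$, whereas a simple connection can have a larger stabiliser, as [HWW, Example A.4] itself shows. In §5 we show that even assuming the stabiliser is $Z$ is not enough.

### Results

Call a sequence $(g_i)$ in $\mathcal G$ *returning* if there are flat connections $A_i\to D$ with $g_i\cdot A_i\to D$.

**Theorem 1.** *Let $D$ be a simple flat connection. Then (Slice) holds, with $V$ and the image of $\Phi$ open, in each of the following cases:*

*(a) $D$ is good;*

*(b) $G$ is connected and $[G,G]$ is a product of special linear groups;*

*(c) $G$ is connected and, on each simple ideal of $\mathfrak g'$, the only linear endomorphisms commuting with $H$ are the scalars.*

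*In general, (Slice) is equivalent to the following condition.*

> **(Ret)** Every returning sequence satisfies $g_i(x)\to1$ in $G/Z$.

Case (a) is the one used for the smoothness results of [HWW, §2.3]. Cases (b) and (c) do not assume that $D$ is reductive. The same proof gives the correct statement for the remaining reductive simple connections, which occur in [HWW, Corollary 2.3].

**Theorem 2.** *Let $D$ be reductive and simple. Then $\Gamma=\operatorname{Stab}(D)/Z$ is finite, and there is an open neighbourhood $V$ of $0$ in $\mathcal S$ such that $\Phi|_{\overline{\mathcal G}\times V}$ is a $|\Gamma|$-sheeted covering of an open subset of $\mathcal A^{\rm flat}$.*

*If $\Gamma$ preserves $\mathcal S$, then $V$ can be chosen invariant, and $V/\Gamma$ maps homeomorphically onto an open subset of $\mathcal A^{\rm flat}/\mathcal G$.*

### Previous work and what is new

For compact $G$ the slice theorem is classical [AHS, DK]. Kim and Kobayashi treated simple holomorphic vector bundles [Ki, Ko]. Related slices for vector bundles over Riemann surfaces appear in [CW, F]. For general complex reductive $G$ and general $M$, the only argument I know is that of [HWW].

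The local step is the inverse function theorem, and we keep it. The difficulty is to exclude large gauge transformations. For this, [HWW] splits $\mathfrak g'$ into simple ideals. On each it uses a coercive estimate on the endomorphism bundle and the Kim–Kobayashi argument to write $\operatorname{Ad}g=c(1+g')$ with $g'$ small. A second chain of Sobolev estimates, involving the Lie bracket, then controls $c$.

That argument needs the condition on endomorphisms in (c), which [HWW] asserts to follow from simplicity. It can fail even for good connections. For example, a subgroup of $\mathrm{SO}_3\subset\mathrm{SL}_3$ acting irreducibly on $\mathbb C^3$ still preserves the splitting of $\mathfrak{sl}_3$ into symmetric and skew matrices.

Our global step for good connections consists of the parallel transport formula (2), a one-line bootstrap, and one convex function. It needs no splitting into simple ideals, no coercive estimate and no control of a scalar factor. Case (c) takes only a normalised limit of matrices. The contributions of this note are this proof, the corrected statements, and the sharpness results of §5.

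The ingredients are classical. The bootstrap is the usual one for compact groups [DK]. The conclusion of Step 4 below is a form of the properness theorem of Johnson and Millson [JM]. We prove it directly, using the convexity of Kempf and Ness [KN]; compare the use of displacement functions in [P]. The use of scalar endomorphisms in Step 5 follows the idea of [Ki, Ko]. The proofs of Theorems 1 and 2 quote no slice theorem, properness theorem or result of [HWW].

## 2. Standard facts

**Matrices.** Realise $G\subset\mathrm{GL}_m(\mathbb C)$ as the complexification of a compact group $K\subset \mathrm U(m)$, and let $|\cdot|$ be the Hilbert–Schmidt norm. By the polar decomposition, every element of $G$ has the form $z\kappa e^{Y}$, with $z\in Z$, $\kappa\in K$ and $Y\in\mathfrak g'$ Hermitian. For Hermitian $X\in\mathfrak g$, the group
$$Q(X)=\{a\in G: e^{tX}ae^{-tX}\text{ is bounded for }t\ge0\}$$
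is parabolic, and its Levi subgroups are conjugates of the centraliser of $X$. (For disconnected $G$, this is the usual definition of these terms.)

**Sobolev spaces.** We regard gauge transformations as sections of $\operatorname{End}(P\times_G\mathbb C^m)$. The groups $\mathcal G$ and $\overline{\mathcal G}$ are Hilbert Lie groups acting smoothly on $\mathcal A$. Fix a smooth connection $\nabla$ on $P$, and write $\|\cdot\|_j$ for the $L^2_j$ norm. Since $k>n/2$, our connections are continuous, our gauge transformations are $C^1$, and
$$\|s\|_{j+1}\le C(\|s\|_j+\|\nabla s\|_j),\qquad \|\omega s\|_j\le C\|\omega\|_k\|s\|_j\qquad(0\le j\le k).\tag{1}$$

**Parallel transport.** The transport $\tau_c^A$ of a connection $A$ along a piecewise smooth path $c$ solves a linear ODE. Hence if $A_i\to D$, then $\tau^{A_i}_c\to\tau^D_c$, uniformly and with uniform bounds over paths of bounded length. If $c$ runs from $x$ to $y$, then
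$$g(y)=\tau_c^{g\cdot A}\;g(x)\;(\tau_c^A)^{-1}.\tag{2}$$

In any associated bundle, evaluation at $x$ identifies the $D$-parallel sections with the $H$-fixed vectors. These sections are of class $L^2_{k+1}$: write $D=\nabla+\omega$ and apply (1) repeatedly to $\nabla s=-\omega s$. Thus $\operatorname{Stab}(D)$ is identified with the centraliser $C_G(H)$, and $D$ is simple exactly when $H$ fixes no nonzero vector of $\mathfrak g'$.

## 3. Proof of Theorem 1

### Step 1. The local statement

*There are open neighbourhoods $U$ of $1$ in $\overline{\mathcal G}$ and $V_0$ of $0$ in $\mathcal S$ such that $\Phi$ maps $U\times V_0$ homeomorphically onto an open subset of $\mathcal A^{\rm flat}$.*

On sections of $\operatorname{ad}P$, the operator $D^\dagger D\colon L^2_{k+1}\to L^2_{k-1}$ is a compact perturbation of $\nabla^\dagger\nabla$, so it is Fredholm of index zero. Its kernel is $\ker D=\mathfrak z$. Its image is contained in $\mathfrak z^\perp$, and so equals $\mathfrak z^\perp$. Hence for every $L^2_k$ one-form $\beta$ there is a $u$, unique modulo $\mathfrak z$, with $D^\dagger(\beta+Du)=0$.

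This says that the map $\overline{\mathcal G}\times\ker D^\dagger\to\mathcal A$, $([g],\alpha)\mapsto g\cdot(D+\alpha)$, has invertible derivative $(u,\alpha)\mapsto\alpha-Du$ at $(1,0)$. Apply the inverse function theorem. Since flatness is gauge invariant, the preimage of $\mathcal A^{\rm flat}$ is $\overline{\mathcal G}\times\mathcal S$, and the claim follows by restriction.

By equivariance, $\Phi$ is a local homeomorphism on all of $\overline{\mathcal G}\times V_0$. Only injectivity is at issue.

### Step 2. One fibre controls the gauge transformation

*If $(g_i)$ is returning and $g_i(x)\to1$ in $G$, then $g_i\to1$ in $\mathcal G$.*

By (2), applied to shortest paths from $x$, the sections $s_i=g_i-1$ tend to zero uniformly. Write $A_i=\nabla+\omega_i$ and $g_i\cdot A_i=\nabla+\eta_i$, so that $\omega_i$ and $\eta_i$ have the same limit in $L^2_k$. Then
$$\nabla s_i=g_i\omega_i-\eta_ig_i=(\omega_i-\eta_i)+s_i\omega_i-\eta_is_i .$$
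By (1), $\|s_i\|_j\to0$ implies $\|s_i\|_{j+1}\to0$ for $0\le j\le k$. Starting from $j=0$, we obtain $\|s_i\|_{k+1}\to0$.

### Step 3. (Slice) is equivalent to (Ret)

Assume (Ret), and suppose that $\Phi$ is not injective on $\overline{\mathcal G}\times V$ for any open neighbourhood $V\subset V_0$ of $0$. By equivariance there are $\alpha_i,\beta_i\to0$ in $\mathcal S$ and $g_i\in\mathcal G$ with
$$\Phi([g_i],\alpha_i)=\Phi(1,\beta_i),\qquad([g_i],\alpha_i)\ne(1,\beta_i).$$
The sequence $(g_i)$ is returning. After multiplying it by elements of $Z$ we have $g_i(x)\to1$, so $g_i\to1$ by Step 2. For large $i$ both points lie in $U\times V_0$, contradicting Step 1. So for some open $V$, the map $\Phi$ is an injective local homeomorphism on $\overline{\mathcal G}\times V$, hence a homeomorphism onto an open set.

Conversely, assume (Slice) and let $(g_i)$ be returning. By Step 1, for large $i$ we can write $A_i=\Phi(p_i,\alpha_i)$ and $g_i\cdot A_i=\Phi(q_i,\beta_i)$, with $p_i,q_i\to1$ and $\alpha_i,\beta_i\to0$. Injectivity gives $[g_i]=q_ip_i^{-1}\to1$, and (Ret) follows by evaluating at $x$.

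It remains to verify (Ret) in cases (a)–(c). Let $(g_i)$ be returning and put $h_i=g_i(x)$. Formula (2), applied to loops, shows that
$$\text{for each }a\in H\text{ there are }a_i\in G\text{ with }\ a_i\to a\ \text{ and }\ h_ia_ih_i^{-1}\to a.\tag{3}$$
The rest of the proof concerns only matrices.

### Step 4. Case (a)

*If $D$ is reductive and simple, then $(h_i)$ is relatively compact in $G/Z$, and its limit points lie in $C_G(H)/Z$.*

Write $h_i=z_i\kappa_ie^{Y_i}$ as in §2, and put $t_i=|Y_i|$. Suppose $(t_i)$ is unbounded. Passing to a subsequence, we may assume that $t_i\to\infty$ and $X_i=Y_i/t_i\to X$, where $0\neq X\in\mathfrak g'$.

Take $a\in H$ and $a_i$ as in (3), and set
$$f_i(t)=|e^{tX_i}a_ie^{-tX_i}|^2 .$$
In an orthonormal eigenbasis of $X_i$, with eigenvalues $\lambda_p$, this equals $\sum_{p,q}e^{2t(\lambda_p-\lambda_q)}|(a_i)_{pq}|^2$. So $f_i$ is convex. Both $f_i(0)=|a_i|^2$ and $f_i(t_i)=|h_ia_ih_i^{-1}|^2$ tend to $|a|^2$. Each fixed $t\ge0$ eventually lies in $[0,t_i]$, so in the limit
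$$|e^{tX}ae^{-tX}|\le|a|\qquad(t\ge0).$$

Thus $H\subset Q(X)$. Since $D$ is reductive, $H$ centralises a conjugate of $X$. This is a nonzero vector of $\mathfrak g'$, contradicting simplicity.

Therefore $(z_i^{-1}h_i)$ is relatively compact in $G$, and by (3) its limit points commute with $H$. This proves the claim. If $D$ is good, then $C_G(H)=Z$, and (Ret) follows.

### Step 5. Cases (b) and (c)

In both cases there are finitely many algebraic representations $\rho_j\colon G\to\mathrm{GL}(W_j)$ such that:

1. only scalars commute with $\rho_j(H)$;
2. the kernel of $G\to\prod_j\mathrm{PGL}(W_j)$ is $Z$.

In case (c), take the simple ideals of $\mathfrak g'$. Property 2 holds because a scalar automorphism of a nonabelian Lie algebra is the identity.

In case (b), write $[G,G]=\prod_j\mathrm{SL}(W_j)$ and $G=Z^\circ[G,G]$. The finite group $Z^\circ\cap[G,G]$ acts on $W_j$ by a character. Extending this character to the torus $Z^\circ$ makes $W_j$ a representation of $G$. Property 2 is clear. Property 1 follows from simplicity, since $\operatorname{End}W_j=\mathbb C\oplus\mathfrak{sl}(W_j)$ and $\mathfrak{sl}(W_j)\subset\mathfrak g'$.

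By (3), every limit point of $\rho_j(h_i)/|\rho_j(h_i)|$ commutes with $\rho_j(H)$, and so is a nonzero scalar. Hence $\rho_j(h_i)\to1$ in $\mathrm{PGL}(W_j)$. The map $G/Z\to\prod_j\mathrm{PGL}(W_j)$ is an injective homomorphism of complex algebraic groups, hence a closed embedding. So $h_i\to1$ in $G/Z$. ∎

## 4. Proof of Theorem 2

The algebraic group $\Gamma\cong C_G(H)/Z$ has zero Lie algebra, so it is finite.

Every returning sequence $(g_i)$ has a subsequence converging in $\overline{\mathcal G}$ to an element of $\Gamma$. Indeed, by Step 4, after passing to a subsequence and multiplying by central elements, $g_i(x)\to\gamma(x)$ for some $\gamma\in\operatorname{Stab}(D)$. Step 2 then applies to $\gamma^{-1}g_i$.

Shrink $U$ so that the sets $\gamma U$, $\gamma\in\Gamma$, are disjoint. Next, shrink $V_0$ and choose an open neighbourhood $O$ of $D$ in $\mathcal A^{\rm flat}$ so that
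$$\alpha\in V_0,\quad\Phi([g],\alpha)\in O\quad\Longrightarrow\quad[g]\in\Gamma U .$$
This is possible, since otherwise some returning sequence would avoid $\Gamma U$.

Each $\gamma U\times V_0$ is mapped homeomorphically onto an open neighbourhood of $D$. Shrink $O$ to lie in all of these neighbourhoods. Then $\Phi|_{\overline{\mathcal G}\times V_0}$ covers $O$ evenly with $|\Gamma|$ sheets, and by equivariance the same holds for each translate of $O$. The preimage of $\mathcal G\cdot O$ is $\overline{\mathcal G}\times V$, where
$$V=\{\alpha\in V_0:D+\alpha\in\mathcal G\cdot O\}.$$
This proves the covering statement.

If $\Gamma$ preserves $\mathcal S$, take $V_0$ invariant when shrinking it. Then $V$ is invariant. The fibre through $([g],\alpha)$ contains the $|\Gamma|$ points $([g]\gamma^{-1},\gamma\cdot\alpha)$, and so contains no others. Hence the continuous open map $V\to\mathcal A^{\rm flat}/\mathcal G$ has the $\Gamma$-orbits as its fibres. ∎

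## 5. Sharpness

One family of examples shows that neither half of the definition of "good" can be dropped from Theorem 1(a).

**Proposition 3.** *For $G=\mathrm{PGL}_2(\mathbb C)$ there are simple flat connections $D_\varepsilon$, $\varepsilon\ge0$, over the Klein bottle, none of which satisfies (Slice). For $\varepsilon>0$ the connection $D_\varepsilon$ is reductive, and $D_0$ has trivial stabiliser.*

*Proof.* Let $M$ be the quotient of $\mathbb R^2$ by $(r,s)\mapsto(r+1,s)$ and $(r,s)\mapsto(-r,s+1)$. Put
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N_\varepsilon=\begin{pmatrix}0&1\\ \varepsilon&0\end{pmatrix}.$$
Let $P$ be the quotient of $\mathbb R^2\times G$, where the two generators act on $G$ by left multiplication by $1$ and $[\sigma]$ respectively. Since $\sigma N_\varepsilon\sigma^{-1}=-N_\varepsilon$, the flat connection $D_\varepsilon=d+N_\varepsilon\,dr$ descends to $P$.

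Its holonomy group at the origin is generated by the classes of $\sigma$ and $e^{N_\varepsilon}=pI+qN_\varepsilon$, where $p,q>0$. The vectors of $\mathfrak{sl}_2$ fixed by $\sigma$ are the multiples of $\sigma$, and $\sigma$ does not commute with $e^{N_\varepsilon}$. So every $D_\varepsilon$ is simple.

For $\varepsilon>0$ the two generators have no common eigenline, so $D_\varepsilon$ is reductive. The class $[N_\varepsilon]\in G$ commutes with $[\sigma]$, and so defines a nontrivial gauge transformation. It fixes $D_\varepsilon$, so (Slice) fails.

For $\varepsilon=0$ the holonomy group is generated by the Möbius maps $w\mapsto-w$ and $w\mapsto w+1$. Only translations commute with the second map, and only the trivial translation commutes with the first. So $D_0$ has trivial stabiliser. However, the gauge transformations $[N_{1/i}]$ fix $D_{1/i}\to D_0$, and so form a returning sequence. They are represented by traceless matrices, so they do not tend to $1$. Thus (Ret), and with it (Slice), fails. ∎

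Finally, Theorem 1(b) covers every connected group for which the printed theorem is true.

**Corollary 4.** *Let $G$ be connected. Then (Slice) holds for all $M$, all $P$ and all simple flat $D$ if and only if $[G,G]$ is a product of special linear groups.*

*Proof.* Sufficiency is Theorem 1(b). For necessity, call a subgroup *irreducible* if it lies in no proper parabolic subgroup. We use two published facts.

- If $[G,G]$ is not a product of special linear groups, then some irreducible subgroup $L$ has $C_G(L)\neq Z$ [GLR, Theorem 8.3].
- The centraliser of an irreducible subgroup is a finite extension of $Z$ [S, Proposition 15].

The group $L$ has no fixed point on any of the finitely many varieties $G/Q$, where $Q$ is a proper standard parabolic subgroup. By the Noetherian property, the same holds for some finitely generated subgroup $H\subset L$. Thus $H$ is irreducible.

Being finitely generated, $H$ is a quotient of the fundamental group of a closed orientable surface, and hence is the holonomy group of a flat connection. This connection is simple by the second fact. Its stabiliser contains $C_G(L)\supsetneq Z$, so (Slice) fails. ∎

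## References

[AHS] M. F. Atiyah, N. J. Hitchin and I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London Ser. A 362 (1978), 425–461.

[CW] B. Collier and R. Wentworth, *Conformal limits and the Białynicki-Birula stratification of the space of λ-connections*, arXiv:1808.01622.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990.

[F] Y. Fan, *Construction of the moduli space of Higgs bundles using analytic methods*, arXiv:2004.07182.

[GLR] C. Guérin, S. Lawton and D. Ramras, *Bad representations and homotopy of character varieties*, Ann. H. Lebesgue 5 (2022), 93–140; arXiv:1908.02915.

[HWW] N.-K. Ho, G. Wilkin and S. Wu, *Conditions of smoothness of moduli spaces of flat connections and of character varieties*, Math. Z. 293 (2019); arXiv:1610.09987. Statements and numbering are quoted from the arXiv version.

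[JM] D. Johnson and J. J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in Discrete Groups in Geometry and Analysis, Progr. Math. 67, Birkhäuser, 1987, 48–106.

[Ki] H.-J. Kim, *Moduli of Hermite–Einstein vector bundles*, Math. Z. 195 (1987), 143–150.

[KN] G. Kempf and L. Ness, *The length of vectors in representation spaces*, in Algebraic Geometry, Lecture Notes in Math. 732, Springer, 1979, 233–243.

[Ko] S. Kobayashi, *Differential Geometry of Complex Vector Bundles*, Princeton University Press, 1987.

[P] A. Parreau, *Espaces de représentations complètement réductibles*, J. London Math. Soc. 83 (2011); arXiv:0906.3750.

[S] A. S. Sikora, *Character varieties*, Trans. Amer. Math. Soc. 364 (2012), 5173–5208; arXiv:0902.2589.
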